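\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\w}{\mathbf w}
\newcommand{\ind}{\mathbf 1}
\newcommand{\B}{\mathsf B}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{The prudent bubble diagram diverges\\ in dimension five and below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the uniform prudent walk on $\Z^d$, whose steps never point at an earlier vertex. Heydenreich, Taggi and Torri proved that its critical bubble diagram is finite in high dimensions, and predicted that it is infinite for $d\le5$. We prove this prediction, including the marginal case $d=5$, where the ordinary self-avoiding walk has a finite bubble diagram. The main step is to show that a finite prudent bubble, of any size, forces the number of paths to grow purely exponentially and the mean square displacement to be at most linear.
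\end{abstract}

\section{Introduction}

Prudent walks are self-avoiding walks with a constraint of infinite range, and go back to Turban and Debierre \cite{TD87}. The planar model has been treated by enumerative and probabilistic methods, see e.g.\ \cite{B10,BFV10}. Three-dimensional exponents were estimated numerically in \cite{GGJD09}, and high dimensions were analyzed in \cite{HTT}.

Let $\omega=(\omega_0,\dots,\omega_n)$ be a nearest-neighbor path in $\Z^d$. We call a pair of times $s<t$ a \emph{conflict}, and say that the $t$-th step \emph{sees} $\omega_s$, if
\begin{equation}
\omega_s\in\omega_t+\N_0\,(\omega_t-\omega_{t-1}),\qquad \N_0=\{0,1,2,\dots\}.
\end{equation}
A path without conflicts is \emph{prudent}. Let $c_n$ be the number of prudent paths of length $n$ from the origin, $c_n(x)$ the number of those ending at $x$, and $\mathbf E_n$ the average over these $c_n$ paths. Subpaths of prudent paths are prudent, so $\mu=\lim c_n^{1/n}$ exists and $c_n\ge\mu^n$. The critical two-point function is
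\[
G(x)=\sum_{n\ge0}c_n(x)\mu^{-n}\in[0,\infty].
\]
Put $\ind_\perp(x)=1/d$ if $x\ne0$ lies on a coordinate axis, and $\ind_\perp(x)=0$ otherwise. The critical \emph{prudent bubble diagram} of \cite{HTT} is
\begin{equation}
\B=\sup_{y\in\Z^d}\,(G*G*\ind_\perp)(y).
\end{equation}

Using the lace expansion, Heydenreich, Taggi and Torri \cite{HTT} showed that $\B<\infty$ and that the walk converges to Brownian motion when $d$ is large enough. They obtained the same conclusions in every $d\ge6$ when conflicts are only weakly penalized. They conjectured that the upper critical dimension is five, and predicted accordingly that $\B=\infty$ for $d\le5$ \cite[Section 2.6]{HTT}. Their evidence is the corresponding computation for simple random walk. To transfer it, one has to rule out that the prudent walk spreads faster than a random walk, since this would make the diagram smaller.

In this paper we prove the predicted divergence. The closest earlier result we know of is the theorem of Duminil-Copin and Panis \cite{DCP} that the bubble diagram of the critical Ising model diverges for $d=3,4$. Their proof uses tools specific to spin systems, and our method is different.

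\section{Main results}

\begin{theorem}[Divergence of the bubble]\label{thm:main}
If $2\le d\le5$, then $\B=\infty$.
\end{theorem}

The ordinary bubble diagram of the self-avoiding walk is finite for $d\ge5$ \cite{HS92}, so the two models differ in this respect on $\Z^5$. The cases $d\le3$ of Theorem \ref{thm:main} are elementary. The cases $d=4,5$ follow from our second result, which involves no small parameter.

\begin{theorem}[Mean-field bounds from the bubble condition]\label{thm:diff}
Let $d\ge4$ and suppose that $\B<\infty$. Then there exist $A,C<\infty$ such that for every $n$,
\begin{equation}
\mu^n\le c_n\le A\mu^n\qquad\text{and}\qquad \mathbf E_n\big[|\omega_n|^2\big]\le Cn.
\end{equation}
\end{theorem}

Theorem \ref{thm:main} also limits the decay of $G$. For $d=5$, the power below is that of the random walk Green function.

\begin{corollary}\label{cor:G}
Let $2\le d\le5$ and $a>1/2$. There is no constant $C$ such that
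$G(x)\le C(1+|x|)^{-(d+1)/2}(\log(2+|x|))^{-a}$ for all $x$.
\end{corollary}

These results concern the lower side of the conjectured critical dimension. We do not determine critical exponents for $d\le5$, and we do not prove that $\B<\infty$ for all $d\ge6$.

The proof of Theorem \ref{thm:diff} has three stages. First we glue two prudent paths at bounded cost, which bounds $c_n\mu^{-n}$. For the self-avoiding walk, this bound follows from the bubble condition through the inequality of Bovier, Felder and Fr\"ohlich \cite{BFF84}, see \cite[Section 1.5]{MS93} and \cite{H19}. That inequality rests on cutting two walks at a last intersection. It does not carry over, because a conflict occurs between distant points. We instead open an empty corridor through which the start of a prudent path can be reached.

Next we use the pivot moves of \cite{MS88}: we select, in a long time window, a time after which the path can be reflected, in such a way that the reflection does not change the selection. Finally we discard long-range constraints one scale at a time. The reflections then cancel the correlation between consecutive displacements, up to errors that are summable over scales. This summability is what decides the case $d=5$.

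\subsection{Organization of the paper}
Section \ref{sec:proj} rewrites the bubble condition and derives an estimate for hitting lines. Section \ref{sec:glue} contains the gluing construction and the bound on $c_n$. Pivots are constructed in Section \ref{sec:piv}, and the main results are proved in Section \ref{sec:proof}.

\section{The projected two-point function}\label{sec:proj}

\subsection{Weights and notation}
We identify a path with its sequence of steps and write $\alpha\gamma$ for concatenation. Whether $(s,t)$ is a conflict depends only on the steps in $[s,t]$. Two time intervals are called \emph{disjoint} if they share no step, and they \emph{overlap} otherwise.

A path of length $n$, prudent or not, has \emph{weight} $\mu^{-n}$. We write $\w(\mathcal A)$ for the total weight of a set $\mathcal A$ of paths, and $\w[F]$ for the weighted sum of a function $F$ over all paths of a given length. Weights factorize over disjoint intervals. Set
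\[
a_n=c_n\mu^{-n}\ge1,\qquad A_n=\max_{k\le n}a_k .
\]

By a \emph{line} we mean a lattice line parallel to a coordinate axis. Two points are \emph{aligned} if they lie on a common line, as the two vertices of a conflict do. They are \emph{$r$-aligned} if their difference is within $\ell^\infty$ distance $r$ of a coordinate axis.

Let $\pi_i:\Z^d\to\Z^{d-1}$ delete the $i$-th coordinate, and define
\[
g_n(y)=\mu^{-n}\sum_{x:\,\pi_i(x)=y}c_n(x),\qquad \bar G=\sum_{n\ge0}g_n,\qquad D=\|\bar G\|_2^2 .
\]
By lattice symmetry, $g_n$ does not depend on $i$ and is invariant under coordinate reflections. Also $g_{n+m}\le g_n*g_m$.

\begin{lemma}\label{lem:D}
We have $\B\le D\le2d\,\B$.
\end{lemma}
\begin{proof}
The sum of $G*G$ over a line is a value of $\bar G*\bar G$, hence at most $D$. This gives $\B\le D$. Moreover $D=\sum_{k\in\Z}(G*G)(ke_1)$. Taking $y=0$ in the definition of $\B$ bounds the sum over $k\ne0$ by $d\,\B$, and taking $y=e_1$ does the same for the term $k=0$.
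\end{proof}

\subsection{Hitting lines}
From here on, except in the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:G}, we assume that $d\ge4$ and $D<\infty$. Put
\[
b(m)=\Big\|\sum_{n\ge m}g_n\Big\|_2^2,\qquad
h_k=2^k\sup_y\sum_{n\ge2^k}g_n(y),\qquad h(m)=h_{\lfloor\log_2m\rfloor}.
\]
Clearly $b(m)\to0$ as $m\to\infty$.

\begin{lemma}\label{lem:hit}
We have $\sum_kh_k<\infty$. Moreover, for $m\ge1$ and any set $\mathcal L$ of lines, the prudent paths of length $n$ that start at $0$ and visit $\mathcal L$ at some time $t\ge m$ have weight at most
\begin{equation}\label{eq:hit}
2A_n\,|\mathcal L|\,h(m)/m .
\end{equation}
The same bound holds for those that end at $0$ and visit $\mathcal L$ at some time $t\le n-m$.
\end{lemma}
\begin{proof}
For $k\ge2$ let $F_k=\sum_{2^{k-2}\le n<2^{k+1}}g_n$ and $\beta_k=\|F_k\|_2^2$. Then $\sum_k\beta_k\le3D$. Average the inequality $g_n\le g_l*g_{n-l}$ over $2^{k-2}\le l<2^{k-1}$. This gives
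\[
\sum_{2^k\le n<2^{k+1}}g_n(y)\le2^{2-k}(F_k*F_k)(y)\le2^{2-k}\beta_k .
\]
Hence $h_k\le4\sum_{j\ge k}2^{k-j}\beta_j$, which is summable, while $h_0,h_1\le2\sqrt D$. For \eqref{eq:hit}, cut the path at the visit. The part containing $0$ contributes a value of $g$, and the other part has weight at most $A_n$.
\end{proof}

\section{Gluing prudent paths}\label{sec:glue}

Let $R$ change the sign of the first coordinate of every step of a path. In this section we cannot yet assume that $A_n$ is bounded.

\begin{proposition}\label{prop:glue}
For every $\eps>0$ there exist $T\in\N$, $c>0$ and a rule $\alpha\mapsto\Ex(\alpha)$, whose values are paths of length $e=18T+2$, with the following property. For every $n>T$ there are an integer $0\le f\le14T$ and a set $\mathcal F$ of prudent paths of length $n+f$ such that:
\begin{enumerate}
\item[(i)] $\w(\mathcal F)\ge c\,(a_n-\eps A_n)$;
\item[(ii)] for each $\phi\in\mathcal F$ and $n'\ge1$, the prudent paths $\alpha$ of length $n'$ for which $\alpha\,\Ex(\alpha)\,\phi$ or $\alpha\,\Ex(\alpha)\,R\phi$ is not prudent have weight at most $\eps A_{n'}$.
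\end{enumerate}
\end{proposition}

The proposition is proved in Section \ref{sec:glueproof}. The construction uses an integer $r$ and two powers of two $m_1<T$, to be chosen in that order. We set $\Lambda=3T$.

\subsection{Exits, entrances and stretching}
Suppose the last step of $\alpha$ is $u=\pm e_i$, and let $i'$ be the smallest element of $\{1,4\}\setminus\{i\}$. The \emph{exit} $\Ex(\alpha)$ consists of
\[
\Lambda\text{ steps }u,\quad \Lambda\text{ steps }e_{i'},\quad 2\Lambda\text{ steps }e_2,\quad 2\Lambda\text{ steps }e_3,\quad\text{then }e_2,\ e_3 .
\]

\begin{lemma}\label{lem:exit}
Let $U$ be prudent, of length between $1$ and $T$. Let $\psi$ be a prudent path on which both the second and the third coordinate are minimal at the starting point. Then $U\,\Ex(U)\,\psi$ is prudent.
\end{lemma}
\begin{proof}
Place the end of $U$ at $0$. The first leg of the exit is allowed because the last step of $U$ was. The second leg lies in the hyperplane $\{x_i=\pm\Lambda\}$, which contains no earlier vertex. The rest of the exit is a monotone path in $\{x_{i'}=\Lambda\}$, which contains no earlier vertex either. So $U\,\Ex(U)$ is prudent.

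Let $v$ be the vertex two steps before the end of the exit. Up to $v$, the path lies in $\{x_2\le v_2,\ x_3\le v_3\}$, whereas $\psi$ lies in $\{x_2>v_2,\ x_3>v_3\}$. No vertices of these two parts are aligned. A step of $\psi$ that sees the remaining vertex $v+e_2$ must have direction $-e_3$. It then also sees $v+e_2+e_3$, the starting point of $\psi$, which is impossible.
\end{proof}

Given distinct coordinates $\kappa,\lambda,\rho$, the corresponding \emph{entrance} consists of
\[
\Lambda\text{ steps }e_2,\quad\Lambda\text{ steps }e_3,\quad\Lambda\text{ steps }e_\kappa,\quad\Lambda\text{ steps }e_\rho,\quad\text{then }e_\kappa,\ e_\lambda .
\]
It is monotone, hence prudent.

To \emph{stretch} a path starting at $0$ in coordinate $\kappa$, we double every step that passes between the levels $x_\kappa=0$ and $x_\kappa=-1$. Thus the vertices with $x_\kappa\le-1$ move by $-e_\kappa$, and the hyperplane $\{x_\kappa=-1\}$ now contains only the inserted midpoints. No step of the stretched path lies inside this hyperplane.

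\begin{lemma}\label{lem:stretch}
Let $V$ be a prudent path from $0$, of length at most $T$, whose first step is not $\pm e_\lambda$. Let $V^*$ be obtained by stretching it in coordinates $\kappa$ and $\lambda$. Then the entrance with parameters $(\kappa,\lambda,\rho)$, followed by $V^*$, is prudent.
\end{lemma}
\begin{proof}
Stretching in coordinate $\kappa$ preserves which of the original vertices lie on a common line, and their order on it. An inserted midpoint can only be seen by a step parallel to $e_\kappa$, and that step would also see an endpoint of the doubled edge. So stretching preserves prudence, and $V^*$ is prudent.

Place the entrance so that it ends at $0$. All coordinates along $V^*$ are at least $-T-1>-\Lambda$, and no step of $V^*$ lies in $\{x_\kappa=-1\}$ or in $\{x_\lambda=-1\}$. We check that no vertex of the entrance is seen from $V^*$.
\begin{itemize}
\item The first two legs lie in $\{x_\kappa\le-\Lambda,\ x_\rho\le-\Lambda\}$, so they are not aligned with $V^*$.
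\item The third leg lies in $\{x_\lambda=-1,\ x_\rho=-\Lambda\}$. A step seeing it must be parallel to $e_\lambda$, and would then have $x_\rho=-\Lambda$.
\item The fourth leg lies in $\{x_\kappa=x_\lambda=-1\}$. A step seeing it would lie in one of these two hyperplanes.
\item A step seeing $-e_\lambda$ runs along the $\lambda$-th axis. Either it also sees the starting point $0$ of $V^*$, or it is the step from $0$ to $-e_\lambda$. Both cases are excluded.\qedhere
\end{itemize}
\end{proof}

\subsection{Regular paths}
Consider all paths made of an exit, or of the image of an exit under $R$, followed by an entrance. Let $\Sigma$ be the set of their vertices when they are placed so as to end at $0$. Let $O$ be the set of vectors $x+\sigma$, where $x$ is the displacement of one of these paths and $\sigma\in\{0,-1\}^d$. Both $|O|$ and the number of straight segments making up $\Sigma$ are bounded in terms of $d$ alone.

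Let $\gamma$ be a prudent path of length $n>T$ starting at $0$. A pair of times $s<t$ is \emph{close} if $t-s>r$ and $\gamma_s,\gamma_t$ are $1$-aligned. A time $m$ is \emph{free} if no close pair satisfies $s\le m<t$. We call $\gamma$ \emph{regular} if:
\begin{enumerate}
\item[(R1)] no $\gamma_t$ with $t\ge m_1$ is $(r+2)$-aligned with $0$;
\item[(R2)] no $\gamma_t$ with $t\ge m_1$ is $1$-aligned with a point of $\Sigma$;
\item[(R3)] $\sum_{t>T}\sum_{i=1}^d\bar G(\pi_i(x+\gamma_t))\le\eps/(8d)$ for every $x\in O$;
\item[(R4)] some time in $[m_1,T]$ is free.
\end{enumerate}

\begin{lemma}\label{lem:reg}
One can choose $r$ and $m_1$ such that, for all large $T$ and all $n>T$, the prudent paths of length $n$ that are not regular have weight at most $\eps A_n$.
\end{lemma}
\begin{proof}
Here $C$ depends only on $d$ and $D$. By Lemma \ref{lem:hit}, (R1) fails with weight at most $C(r+2)^{d-1}A_nh(m_1)/m_1$.

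For (R2), consider times $t\in[2^k,2^{k+1}]$. The points that are $1$-aligned with a given straight segment and lie within distance $2^{k+1}$ of $0$ are covered by $C2^k$ lines, whatever the length of the segment. So (R2) fails with weight at most $CA_n\sum_{k:\,2^k\ge m_1}h_k$, uniformly in $T$.

By the Cauchy--Schwarz inequality, the sum in (R3) has weighted total at most $dA_n\sqrt{D\,b(T)}$ over prudent $\gamma$. So (R3) fails with weight at most $C\eps^{-1}A_n\sqrt{b(T)}$.

Suppose now that (R4) fails. We extract a lace of close pairs, in the manner of \cite{BS85}. Put $t_0=m_1$. As long as $t_{i-1}\le T$, let $(s_i,t_i)$ be a close pair with $s_i\le t_{i-1}$ and $t_i$ maximal. Since $t_{i-1}$ is not free, $t_i>t_{i-1}$. Stop at the first $N$ with $t_N>T$. Maximality gives
\[
s_1\le m_1<s_2\le t_1<s_3\le t_2<\dots<s_N\le t_{N-1}<t_N .
\]
The times $s_i,t_i$ with $1\le i\le N$ cut $[s_1,t_N]$ into $2N-1$ segments, possibly of length zero. Each interval $[s_i,t_i]$ consists of at most three segments, and each segment belongs to at most two such intervals. Hence at least $N/2$ segments have length at least $r/3$.

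We keep only the prudence of each segment and the $N$ alignment conditions, and sum over the segments from the last to the first. The $i$-th condition involves one or two segments that do not appear in the earlier conditions. It forces their total displacement to lie on one of $C$ lines determined by the earlier segments. By the Cauchy--Schwarz inequality, each segment therefore contributes a factor $\sqrt D$, or a factor $\sqrt{b(l)}$ if its length is required to be at least $l$. Sum over the choice of the long segments, and include the parts before $s_1$ and after $t_N$. If $b(r/3)\le1$, the paths with a given $N$ have weight at most
\[
(m_1+1)A_{m_1}A_n\,\big(C\,b(r/3)^{1/4}\big)^N .
\]
Fix $r$ so that the base of this power is at most $1/2$. Then fix $m_1$ so that (R1) and (R2) together fail with weight at most $\eps A_n/4$. Next fix $N_0$ so that the values $N>N_0$ contribute at most $\eps A_n/4$. If $N\le N_0$, some segment has length at least $l=(T-m_1)/(2N_0)$, so these values contribute at most $C(m_1,N_0)A_n\sqrt{b(l)}$. This term and the bound for (R3) are each at most $\eps A_n/4$ when $T$ is large.
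\end{proof}

\subsection{Proof of Proposition \ref{prop:glue}}\label{sec:glueproof}
Let $\gamma$ be regular, and let $m$ be its first free time in $[m_1,T]$. By (R1), two coordinates of $\gamma_m$ exceed $r+2$ in absolute value. Call them $\kappa$ and $\lambda$, in such a way that the first step of $\gamma$ is not $\pm e_\lambda$, and pick a third coordinate $\rho$. Let $\phi$ consist of the corresponding entrance, then the stretched version $V^*$ of $\gamma_{[0,m]}$, then the unchanged steps of $\gamma_{[m,n]}$. If the entrance ends at $0$, the vertices of the last part are $\gamma_t+\sigma$, for a fixed $\sigma\in\{0,-1\}^d$.

We claim that $\phi$ is prudent. By Lemma \ref{lem:stretch} and (R2), we only have to exclude that the step into $\gamma_t+\sigma$, with $t>m$, sees a vertex $v$ of $V^*$. Such a vertex is the image of some $\gamma_s$ with $s\le m$, or a midpoint inserted just after it. In both cases $v-\gamma_s\in\{0,-1\}^d$, so $\gamma_s$ and $\gamma_t$ are $1$-aligned. Since $m$ is free, $t-s\le r$. Then $\gamma_{[s,m]}$ stays away from the stretched levels, and $v=\gamma_s+\sigma$. Thus $(s,t)$ is a conflict of $\gamma$, a contradiction.

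The length of $\phi$ is $n+f$ with $0\le f\le4\Lambda+2+T\le14T$, and $\gamma$ can be recovered from $(\phi,m,\kappa,\lambda)$. Lemma \ref{lem:reg} and the pigeonhole principle give a value of $f$ for which the set $\mathcal F$ of resulting paths satisfies (i).

To prove (ii), fix $\phi\in\mathcal F$ and a regular $\gamma$ from which it arises. Let $\psi$ be the initial part of $\phi$ made of the entrance and the image of $\gamma_{[0,T]}$. Both $\psi$ and $R\psi$ satisfy the hypothesis of Lemma \ref{lem:exit}. Apply that lemma with $U$ the last $T$ steps of $\alpha$, or all of $\alpha$ if it is shorter. By (R2), no later vertex of $\phi$ or $R\phi$ is aligned with the exit. Only two possibilities for a conflict remain.
\begin{enumerate}
\item A vertex of $\alpha$ more than $T$ steps before its end is aligned with a vertex of $\Ex(\alpha)\psi$ or $\Ex(\alpha)R\psi$. As the last step of $\alpha$ varies, these vertices determine at most $CT$ lines, with $C=C(d)$. By Lemma \ref{lem:hit}, such $\alpha$ have weight at most $2CA_{n'}h(T)$. This is at most $\eps A_{n'}/2$ for large $T$.
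\item A vertex of $\alpha$ is aligned with a vertex of $\phi$ or $R\phi$ coming from a time $t>T$. Cut $\alpha$ at that vertex. For each of the $2d$ exits and each of the two versions, the weight is at most $A_{n'}$ times one of the sums in (R3). The total is at most $\eps A_{n'}/2$.\qed
\end{enumerate}

\subsection{The number of prudent paths}
\begin{proposition}\label{prop:A}
We have $A:=\sup_na_n<\infty$.
\end{proposition}
\begin{proof}
Suppose not. Apply Proposition \ref{prop:glue} with $\eps=1/4$, and put $q=e+14T$. If $n>T$ and $a_n=A_n$, then gluing with $n'=n$ gives $A_{2n+q}\ge c'A_n^2$, where $c'=9c/16$. By monotonicity of $A_n$, this inequality extends to every $n$ with $A_n>A_T$. Choose such an $n$ with $c'A_n\ge2$. Iterating yields $c'A_{2^k(n+q)}\ge2^{2^k}$ for all $k$, which contradicts $A_n^{1/n}\to1$.
\end{proof}

\section{Pivots}\label{sec:piv}

Let $\omega^p$ be the path obtained from $\omega$ by applying $R$ to all steps after time $p$. A time $p$ in an interval $H$ is a \emph{pivot in $H$} if both $\omega$ and $\omega^p$ are prudent on $H$.

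\subsection{Existence of pivots}
The next lemma plays the role of Kesten's pattern theorem \cite{K63}. Divide $[0,2MK]$ into $K$ consecutive \emph{blocks} of length $2M$. A block is \emph{good} if its midpoint is a pivot in that block. Let $q(K,M)$ be the weight of the prudent paths of length $2MK$ that have no good block.

\begin{lemma}\label{lem:pattern}
For every $\eta>0$ there is a $K$ such that $q(K,M)\le\eta$ for all large $M$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:glue} with $\eps=\min\{1/(2A),\eta/(2A^2)\}$. Let $M>e$ and $n=2MK$, so that $\w(\mathcal F)\ge c/2$. Suppose that $q(K,M)>\eta$.

Fix $0\le i<K$. The prudent paths $\alpha$ of length $(2i+1)M-e$ with no good block among the first $i$ have weight at least $\eta/A$. For each $\phi\in\mathcal F$, those for which both glued paths are prudent have weight at least $\eta/(2A)$. In the resulting path $\alpha\,\Ex(\alpha)\,\phi$, the first good block is block number $i+1$.

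Truncate these paths at time $2MK$, which loses at most a factor $A$ in weight. We obtain $K$ disjoint sets of prudent paths of length $2MK$, each of weight at least $c\eta/(4A^2)$. Their total weight is at most $A$, so $K\le4A^3/(c\eta)$. Any larger $K$ has the required property.
\end{proof}

\subsection{Selection of a pivot}
A \emph{window of level $n\ge0$} is an interval $H$ of length $L_n=6^{n+1}KM$. Write $H^\circ$ for its middle third. The \emph{children} of $H$ are the $K$ blocks that make up $H^\circ$ if $n=0$, and the two windows of level $n-1$ that make up $H^\circ$ if $n\ge1$.

The \emph{candidate} of a block is its midpoint. Recursively, the candidate $p(H)$ of a window is the candidate of its first good child, if it has one. The window is \emph{good} if $p(H)$ exists and is a pivot in $H$. Goodness depends only on the steps in $H$, and $p(H)\in H^\circ$.

\begin{lemma}\label{lem:inv}
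The map $\omega\mapsto\omega^{p(H)}$ is a weight-preserving involution of the set of paths for which $H$ is good.
\end{lemma}
\begin{proof}
We show by induction that the map preserves both goodness and the candidate. This is clear for blocks. For a window, let $H'$ be the first good child and $p$ its candidate. Reflecting at $p$ does not affect the children before $H'$, and by induction $H'$ remains good with candidate $p$. So $p(H)$ is unchanged. Finally, being a pivot in $H$ is symmetric in $\omega$ and $\omega^p$.
\end{proof}

Let $\theta_n$ be the weight of the prudent paths on a window of level $n$ for which that window is not good.

\begin{proposition}\label{prop:theta}
One can choose $K$ and $M$ so that $\sum_n\theta_n<\infty$.
\end{proposition}
\begin{proof}
Here $C$ depends only on $d$ and $A$. Let $H$ have level $n\ge1$. The prudent paths with no good child have weight at most $A^2\theta_{n-1}^2$.

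Otherwise, if $H$ is not good, some child $H'$ is good with candidate $p$, and $\omega^p$ has a conflict $(s,t)$ in $H$. Necessarily $s<p<t$, and one of $s,t$ lies outside $H'$. Write $(H')^\circ=[u,v]$. Then $t-v>L_{n-1}/3$ or $u-s>L_{n-1}/3$. By Lemma \ref{lem:inv}, it suffices to bound the weight of the paths $\omega^p$. These are prudent before $u$, on $[u,v]$, and after $v$.

In the first case, fix the steps before $v$. The part after $v$ must hit one of $dL_n$ given lines after at least $L_{n-1}/3$ steps. The second case is symmetric. Lemma \ref{lem:hit} thus gives
\begin{equation}\label{eq:theta}
\theta_n\le A^2\theta_{n-1}^2+C\,h(L_{n-1}/3).
\end{equation}
At level $0$, the same argument with $u=v$ equal to the midpoint of a block gives
\[
\theta_0\le A^2q(K,M)+CK^2h(M).
\]
Choose $K$ by Lemma \ref{lem:pattern} with $\eta=1/(4A^4)$. Then take $M$ so large that $\theta_0\le1/(2A^2)$ and the last term of \eqref{eq:theta} is at most $1/(4A^2)$ for all $n$. By induction $\theta_n\le1/(2A^2)$ for all $n$, and hence $\theta_n\le\theta_{n-1}/2+Ch(L_{n-1}/3)$. The claim follows from $\sum_kh_k<\infty$.
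\end{proof}

We now fix such $K$ and $M$. Let $i_0\ge15$ satisfy $2^{i_0}\ge L_0$. For $i\ge i_0$, let $n(i)$ be the largest $n$ with $L_n\le2^i$, so that $L_{n(i)}>2^i/6$. Each level equals $n(i)$ for at most three values of $i$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:diff}}\label{sec:proof}

Write $X_I$ for the first coordinate of the displacement of a path over a time interval $I$. Fix $N=2^J$, and put
\[
m_j=\w\big[\ind_{\{\omega\text{ prudent}\}}X_{[0,2^j]}^2\big]\quad\text{(paths of length $2^j$)},\qquad
S=\max_{j\le J}2^{-j}m_j .
\]
Our aim is to bound $S$ uniformly in $J$. Constants $C$ below do not depend on $J$.

Let $I\subset[0,N]$ be a dyadic interval. A pair $s<t$ is \emph{$I$-short} if
\[
t-s\le|I|+\dist([s,t],I).
\]
For paths of length $N$, let $W_I$ be the indicator that there is no $I$-short conflict. Then $W_{[0,N]}$ is the indicator of prudence. If $I'$ is a half of $I$, every $I'$-short pair is $I$-short, so
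\begin{equation}\label{eq:mono}
W_I\le W_{I'} .
\end{equation}

Our first lemma says that letting the memory grow linearly with time changes the total weight only by a bounded factor. Let $\mathcal R_n$ be the set of paths of length $n$ with no conflict $(s,t)$ such that $t\le2s$. Let $\mathcal R_n'$ be the set of those with no conflict such that $n-s\le2(n-t)$.

\begin{lemma}\label{lem:relax}
The weights $\w(\mathcal R_n)$ and $\w(\mathcal R'_n)$ are bounded uniformly in $n$.
\end{lemma}

If $W_I=1$, the path is prudent on $I$, and its parts to the left and right of $I$ belong to sets $\mathcal R'_{n'}$ and $\mathcal R_{n''}$ respectively. Hence
\begin{equation}\label{eq:Z}
\w[W_I]\le C .
\end{equation}
The second lemma bounds the correlation between two displacements separated by a gap.

\begin{lemma}\label{lem:cross}
Let $I$ be dyadic with $|I|=2^j$, and let $i\ge i_0$. Let $J_1,J_2\subset I$ be intervals with lengths in $\{2^i,2^{i+1}\}$, separated by a gap of length $2^i$. Then
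\begin{equation}\label{eq:cross}
\big|\w[W_IX_{J_1}X_{J_2}]\big|\le CS\,2^i\Big(\theta_{n(i)}+\sum_{k=i-14}^{j}h_k\Big).
\end{equation}
\end{lemma}

We first deduce the main results. The two lemmas are proved in Sections \ref{sec:relax} and \ref{sec:cross}.

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
The bound on $c_n$ is Proposition \ref{prop:A}. Put $\mathcal M(I)=\w[W_IX_I^2]$. Let $I$ have length $2^j$ with $j>i_0$, midpoint $o$, and halves $I_0,I_1$. By \eqref{eq:mono},
\[
\mathcal M(I)\le\mathcal M(I_0)+\mathcal M(I_1)+2\,\w[W_IX_{I_0}X_{I_1}].
\]
With $Y_i=X_{[o-2^i,o]}$ and $Y_i'=X_{[o,o+2^i]}$, we have
\[
X_{I_0}X_{I_1}=Y_{i_0}Y'_{i_0}+\sum_{i=i_0}^{j-2}\Big((Y_{i+1}-Y_i)\,Y'_{i+1}+Y_i\,(Y'_{i+1}-Y'_i)\Big).
\]
The first term is at most $4^{i_0}$ in absolute value, and Lemma \ref{lem:cross} applies to each product in the sum. Using \eqref{eq:Z}, we obtain
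\begin{equation}\label{eq:rec}
\mathcal M(I)\le\mathcal M(I_0)+\mathcal M(I_1)+C+CS\,2^j\eps_j,
\end{equation}
where
\[
\eps_j=\sum_{i=i_0}^{j-2}2^{i-j}\Big(\theta_{n(i)}+\sum_{k=i-14}^jh_k\Big).
\]
In $\sum_j\eps_j$, the coefficient of each $\theta_n$ is at most $3$, and the coefficient of $h_k$ is at most $\sum_{j\ge k}\sum_{i\le k+14}2^{i-j}\le2^{16}$. So $\sum_j\eps_j<\infty$, by Lemma \ref{lem:hit} and Proposition \ref{prop:theta}.

Choose $j_0>i_0$ with $C\sum_{j>j_0}\eps_j\le1/2$, where $C$ is the constant in \eqref{eq:rec}. For $J>j_0$, iterate \eqref{eq:rec} from $[0,N]$ down to the intervals of length $2^{j_0}$. For those, $\mathcal M(I)\le C4^{j_0}$ by \eqref{eq:Z}. There are $N2^{-j}$ dyadic intervals of length $2^j$, so
\[
2^{-J}m_J\le C'+S/2,
\]
with $C'$ independent of $J$. After enlarging $C'$, this also holds for $J\le j_0$. Since $S$ is finite and nondecreasing in $J$, we conclude that $S\le2C'$ for every $J$.

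For general $n$, split $[0,n]$ into intervals whose lengths are distinct powers of two. For such an interval $I$ of length $2^j$, cutting at its endpoints and using $a_n\ge1$ gives $\mathbf E_n[X_I^2]\le A^2m_j\le C2^j$. Minkowski's inequality yields $\mathbf E_n[X_{[0,n]}^2]\le Cn$. The other coordinates follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\Gamma_k=\sum_{2^k\le n<2^{k+1}}g_n$ has total mass at least $2^k$, and $D\ge\sum_k\|\Gamma_k\|_2^2$. Suppose that at least half of this mass lies in a ball of radius $r_k\ge1$ in $\Z^{d-1}$. Then the Cauchy--Schwarz inequality gives
\[
\|\Gamma_k\|_2^2\ge c\,4^k\,r_k^{-(d-1)}.
\]
We can always take $r_k=2^{k+1}$, and this gives $D=\infty$ when $d\le3$. Let now $d\in\{4,5\}$ and suppose that $\B<\infty$. By Theorem \ref{thm:diff} and Markov's inequality, we can take $r_k=C2^{k/2}$. Then $\|\Gamma_k\|_2^2\ge c\,2^{k(5-d)/2}\ge c$ for all $k$, so $D=\infty$. This contradicts Lemma \ref{lem:D}, which also gives $\B=\infty$ for $d\le3$.
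\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:G}]
Summing such a bound along lines would give
$\bar G(y)\le C(1+|y|)^{-(d-1)/2}(\log(2+|y|))^{-a}$.
This function is square summable on $\Z^{d-1}$, so $\B\le D<\infty$, contrary to Theorem \ref{thm:main}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:relax}}\label{sec:relax}
Put $U_k=\max_{n\le2^k}\w(\mathcal R_n)$. The paths of length $n$ that are prudent after time $2$ have weight at most $(2d)^2A$. For every other path in $\mathcal R_n$ there is a $k\ge1$ such that the path is prudent after time $v=2^{k+1}$, but not after time $2^k$.

Such a path is prudent on $[2^k,v]$, by the definition of $\mathcal R_n$. It therefore has a conflict with $2^k\le s<v<t$, and $t-s>s\ge2^k$. Its part before time $2^k$ has weight at most $U_k$. There are two cases.

If $t-v\ge2^{k-1}$, fix the steps in $[2^k,v]$. The part after $v$ must hit one of $d2^k$ given lines after at least $2^{k-1}$ steps. If $t-v<2^{k-1}$, then $v-s>2^{k-1}$. In this case fix the steps after $v$, and apply the second part of Lemma \ref{lem:hit} on $[2^k,v]$ to the lines through the $2^{k-1}$ possible points $\omega_t$. In both cases the weight is at most $Ch_{k-1}U_k$. As $2^{k+1}<n$, we obtain
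\[
U_l\le C+C\sum_{1\le k<l}h_{k-1}U_k .
\]
Gronwall's inequality and $\sum_kh_k<\infty$ show that $U_l$ is bounded. The argument uses only the prudence of subpaths and the alignment of conflicting vertices. Reading time backwards, it therefore applies to $\mathcal R'_n$ as well.\qed

\subsection{Proof of Lemma \ref{lem:cross}}\label{sec:cross}
Place a window $H$ of level $n(i)$ in the gap between $J_1$ and $J_2$. Call a pair $s<t$ \emph{long} if $[s,t]$ overlaps $H^\circ$ and is not contained in $H$. A long pair has $t-s>|H|/3>2^i/18$. Let $W'$ be the indicator that every $I$-short conflict is long. Then $W'\ge W_I$.

\medskip\noindent\textbf{Cancellation.}
Suppose that $H$ is good, and put $p=p(H)$. Neither $\omega$ nor $\omega^p$ has a conflict inside $H$. Any other pair that is not long lies on one side of $H^\circ$, so it is a conflict of $\omega$ if and only if it is a conflict of $\omega^p$. The involution of Lemma \ref{lem:inv} thus preserves $W'$, while it changes the sign of $X_{J_1}X_{J_2}$. Hence $\w[W'\ind_{\{H\text{ good}\}}X_{J_1}X_{J_2}]=0$.

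Divide $J_1\cup J_2$ into at most $2^8$ intervals $Q$ of length $2^{i-6}$. Since $|X_{J_1}X_{J_2}|\le C\sum_QX_Q^2$, we get
\begin{equation}\label{eq:two}
\big|\w[W_IX_{J_1}X_{J_2}]\big|\le C\sum_Q\Big(\w\big[W'\ind_{\{H\text{ not good}\}}X_Q^2\big]+\w\big[(W'-W_I)X_Q^2\big]\Big).
\end{equation}
We fix $Q$ and bound these two terms.

\medskip\noindent\textbf{Cutting out an interval.}
Let $\widehat I$ be the set of times in $[0,N]$ within distance $2|I|$ of $I$. Call an interval $P\subset\widehat I$ \emph{safe} if $|P|\le|I|$ and at least one of the following holds:
\[
P\subset H,\qquad P\text{ is disjoint from }H^\circ,\qquad |P|\le|H|/3 .
\]
Pairs inside a safe interval are $I$-short and not long. So when $W'=1$, the path is prudent on every safe interval. In addition, its two parts outside $\widehat I$ satisfy the constraints of Lemma \ref{lem:relax}.

Let $P$ be safe and disjoint from $Q$. The interval $Q$ is safe, and the rest of $\widehat I$ is a union of a bounded number of safe intervals. Discarding all constraints between different parts, we find a function $W''\ge0$ of the steps outside $P$ such that
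\begin{equation}\label{eq:cut}
W'\le\ind_{\{\omega\text{ prudent on }P\}}\,W'',\qquad \w\big[W''X_Q^2\big]\le Cm_{i-6}\le CS2^i .
\end{equation}
In the second inequality, the sum runs over the steps outside $P$. Taking $P=H$ bounds the first term of \eqref{eq:two} by $CS2^i\theta_{n(i)}$.

\medskip\noindent\textbf{Long conflicts.}
If $W'-W_I=1$, there is a conflict $(s,t)$ that is both long and $I$-short. Since $[s,t]$ overlaps $I$, we have $t-s\le|I|$. So $2^k\le t-s<2^{k+1}$ for some $k$ with $i-5\le k\le j$. Put $\ell=2^{k-9}$, and let $u,v$ be the multiples of $\ell$ with $u-s\in[\ell,2\ell)$ and $t-v\in[\ell,2\ell)$. Set
\[
P^-=[u-2\ell,u]\cap[0,N],\qquad P^+=[v,v+2\ell]\cap[0,N].
\]
These intervals lie in $\widehat I$, at distance at least $2^{k-1}$ from each other.

At least one of them is safe and disjoint from $Q$. Indeed, if $2\ell\le|H|/3$, then both are safe, and $Q$ cannot overlap both because $|Q|=2^{i-6}\le2^{k-1}$. If $2\ell>|H|/3$, then $2^{k-1}=256\ell>5\cdot2^i$. The smallest interval containing $J_1\cup J_2$ has length at most $5\cdot2^i$, so it cannot overlap both. It contains $H^\circ$ and $Q$, which proves the assertion.

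Suppose that $P^+$ is safe and disjoint from $Q$; the other case is symmetric. Both $s$ and $t$ lie within distance $2^{k+1}$ of $H^\circ$, and $|H^\circ|\le2^{k+5}$. For each $k$, there are therefore only boundedly many possible values of $v$.

Fix $k$, $v$ and the steps outside $P^+$. The possible points $\omega_s-\omega_v$, with $v-2^{k+1}\le s\le v$, determine at most $C2^k$ lines. The path on $P^+$ must hit one of these lines after at least $\ell$ steps. By Lemma \ref{lem:hit}, the prudent paths on $P^+$ that do so have weight at most $Ch_{k-9}$. Together with \eqref{eq:cut}, this gives
\[
\w\big[(W'-W_I)X_Q^2\big]\le CS2^i\sum_{k=i-5}^jh_{k-9}.
\]
Inserting the two bounds into \eqref{eq:two} proves \eqref{eq:cross}.\qed

\end{document}
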